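# The Alexandrov–Fenchel inequality by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Alexandrov–Fenchel inequality for arbitrary convex bodies. One reference body is built in stages, first by adding segments and then by pushing out one facet at a time. A one-line identity shows that each stage preserves the inequality. The proof uses no eigenvalues, no Perron–Frobenius theorem, no connectivity argument, and no Brunn–Minkowski inequality.

## 1. Introduction

A *convex body* is a nonempty compact convex set, and $V$ denotes mixed volume.

**Theorem (Alexandrov–Fenchel).** For $n\ge2$ and all convex bodies $K,L,C_1,\dots,C_{n-2}\subset\mathbb R^n$,
$$
V(K,L,C_1,\dots,C_{n-2})^2\ \ge\ V(K,K,C_1,\dots,C_{n-2})\,V(L,L,C_1,\dots,C_{n-2}).\tag{1}
$$

**Known proofs.** Alexandrov [1] gave two proofs based on Hilbert's continuity method. Khovanskii and Teissier found proofs through algebraic geometry (see [4]), and Gromov [7] and Wang [11] through Kähler geometry.

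The simplest proofs known to us are those of Shenfeld and van Handel [10] and of Cordero-Erausquin, Klartag, Mérigot and Santambrogio [6]. Their mechanism was later placed in more general frameworks by Chan and Pak [5], Brändén and Leake [3], and Ross [8]. The smooth proof in [10] needs elliptic theory and Alexandrov's inequality for mixed discriminants. The polytopal proofs in [10, §5] and [6] reduce to simple polytopes and induct on the dimension, starting from the planar Brunn–Minkowski inequality. Their inductive step has four parts:

1. Analyse the faces of codimension two, to show that the mixed volume matrix has nonnegative off-diagonal entries.
2. Use connectivity of the facet graph to show that this matrix is irreducible.
3. Rescale the matrix and derive a Bochner-type inequality $M^2\ge M$ from the induction hypothesis.
4. Conclude by the spectral theorem and the Perron–Frobenius theorem.

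The proof in [6] also uses a proposition from Hörmander's book to pass from cubic to quadratic forms.

**What is new.** We need none of these four parts. In their place we use the identity
$$
T(f,f,c+e)=T(f+se,f+se,c)+T(f-sc,f-sc,e)-s^2\,T(c,c+e,e),\tag{2}
$$
valid for every symmetric trilinear form $T$ and every $s\in\mathbb R$. We apply it repeatedly, along a path that goes from a segment, through a zonotope, to the given reference body.

We keep the standard linear space of polytopes (Lemma 1) and the facet formula for mixed volumes. The only additional geometric fact we quote is the projection formula, a form of Cavalieri's principle. No case of (1) is assumed. The whole argument is in Sections 3 and 4.

**Credit for ideas.** The quadratic form viewpoint, the induction over facets and the idea of deforming a reference body go back to Hilbert and Alexandrov.

Adding forms one at a time is modelled on Anari, Liu, Oveis Gharan and Vinzant [2, Lemmas 3.3 and 3.4], and our Step 2 is essentially their argument. They treat polynomials with nonnegative coefficients, where $T(c,c,e)$ and $T(c,e,e)$ are both nonnegative. When $e$ moves a facet, $T(c,e,e)$ can be negative. The point of (2) is that only the *sum* of these two numbers needs to be nonnegative, and this is automatic for small moves.

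A related comparison between an inner and an outer polytope is used for stability estimates by Xiong and Zou [12], who take (1) as known.

## 2. Standard facts

Write $h_A(u)=\max_{x\in A}\langle x,u\rangle$ for the support function of $A$. Let $A^u$ be the face on which the maximum is attained, and let $A|u^\perp$ be the orthogonal projection of $A$ onto $u^\perp$. All three are additive under Minkowski addition. Let $v$ denote mixed volume in dimension $n-1$. We use the following basic facts [9, §§5.1 and 5.3].

**(V1)** $V$ is symmetric, Minkowski multilinear, translation invariant, continuous and nonnegative, and $V(A,\dots,A)$ is the volume of $A$. It is positive if one body is not a point and all the others have interior. It extends to a multilinear form on differences of support functions.

**(V2)** *Projection formula.* For $w\ne0$,
$$V(A_1,\dots,A_{n-1},[0,w])=\frac{|w|}n\,v(A_1|w^\perp,\dots,A_{n-1}|w^\perp).$$

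**(V3)** *Facet formula.* For polytopes,
$$V(A_1,\dots,A_{n-1},B)=\frac1n\sum_u h_B(u)\,v(A_1^u,\dots,A_{n-1}^u).$$
The sum is over unit vectors $u$. Only those with $\dim(A_1+\dots+A_{n-1})^u=n-1$ contribute.

The next lemma is the usual passage to a simple polytope; compare [9, §2.4]. Its routine proof is included in the Appendix.

**Lemma 1.** Let $Z\subset\mathbb R^n$ be an $n$-dimensional polytope with outer unit facet normals $u_1,\dots,u_N$. There are a polytope $P$ with the same facet normals, and a vector space $W$ of functions on $\mathbb R^n$ containing $p=h_P$, such that:

* **(a)** $W$ contains every function that is linear on each normal cone of $Z$.
* **(b)** If $f\in W$, then $f+tp$ is the support function of a polytope for large $t$.
* **(c)** $W$ has a basis $b_1,\dots,b_N$ with $b_i(u_j)=\delta_{ij}$.
* **(d)** If $A$ is a polytope with $h_A\in W$, then $\dim A^u\le n-2$ for every unit vector $u\notin\{u_1,\dots,u_N\}$.

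Adding a small positive multiple of $b_i$ to $p$ pushes the $i$-th facet of $P$ outward.

## 3. The addition lemma

Let $T$ be a symmetric trilinear form on a real vector space $W$. Call $c\in W$ *good* if there is a linear functional $\ell$ on $W$ such that
$$T(f,f,c)\le0\quad\text{whenever}\quad \ell(f)=0.$$
If $c$ is good and $T(g,g,c)\ge0$, then
$$
T(f,g,c)^2\ge T(f,f,c)\,T(g,g,c)\qquad\text{for all }f\in W.\tag{3}
$$
Indeed, we may assume $T(g,g,c)>0$, so that $\ell(g)\ne0$. The quadratic $t\mapsto T(f+tg,f+tg,c)$ has positive leading coefficient and is nonpositive at $t=-\ell(f)/\ell(g)$. Hence its discriminant is nonnegative.

**Lemma 2.** Let $c,e,p\in W$ satisfy

* **(i)** $T(g,g,e)\le0$ whenever $T(g,p,e)=0$;
* **(ii)** $T(c,p,e)>0$ and $T(c,c+e,e)\ge0$.

If $c$ is good, then $c+e$ is good.

*Proof.* Identity (2) follows by adding the expansions
$$
\begin{aligned}
T(f+se,f+se,c)&=T(f,f,c)+2s\,T(f,c,e)+s^2\,T(c,e,e),\\
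T(f-sc,f-sc,e)&=T(f,f,e)-2s\,T(f,c,e)+s^2\,T(c,c,e).
\end{aligned}
$$
Take $s=s(f)=T(f,p,e)/T(c,p,e)$, so that (i) applies to $g=f-sc$. Then (2), (i) and (ii) give
$$T(f,f,c+e)\le T\big(f+s(f)e,\ f+s(f)e,\ c\big).$$
If $\ell$ shows that $c$ is good, then the linear functional $f\mapsto\ell(f+s(f)e)$ shows that $c+e$ is good. ∎

## 4. Proof of the Theorem

We use induction on $n$.

**The plane.** This argument is classical. By continuity, assume that $K$ and $L$ have interior. After dilating and translating $L$, we may assume that they have the same projection onto the horizontal axis. Each vertical chord of $(K+L)/2$ contains the Minkowski average of the chords of $K$ and $L$ over the same point. Writing $|\cdot|$ for area, we obtain
$$\frac{|K|+2V(K,L)+|L|}4=\Big|\frac{K+L}2\Big|\ge\frac{|K|+|L|}2 .$$
Thus $V(K,L)\ge(|K|+|L|)/2\ge\sqrt{|K|\,|L|}$.

**Setting up the inductive step.** Let $n\ge3$, and assume (1) in dimension $n-1$. By continuity and translation invariance, we may assume that $K,L,C_1,\dots,C_{n-2}$ are polytopes and that $0\in C_1$.

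Choose pairwise nonparallel vectors $w_1,\dots,w_r$ spanning $\mathbb R^n$, such that the difference of any two distinct vertices of any one of these polytopes is parallel to some $w_k$. Put
$$Z=[0,w_1]+\dots+[0,w_r],\qquad a_k=h_{[0,w_k]},\qquad z=h_Z=a_1+\dots+a_r,$$
and apply Lemma 1 to $Z$.

The normal cones at the vertices of $Z$ are the closures of the regions cut out by the hyperplanes $w_k^\perp$. As $u$ varies in one region, $\langle\cdot,u\rangle$ orders the vertices of each of our polytopes in a fixed way. So $h_K$, $h_L$, the $h_{C_j}$ and the $a_k$ are linear on each of these cones, and by (a) they lie in $W$.

By (b), the elements of $W$ are differences of support functions of polytopes. We may therefore define
$$T(f,g,c)=V(f,g,c,\,C_2+Z,\dots,C_{n-2}+Z),\qquad f,g,c\in W.$$
When $n=3$, this is just $V(f,g,c)$.

*It suffices to prove that $z+h_{C_1}$ is good.* Indeed, (3) then gives (1) with each $C_j$ replaced by $C_j+Z$. The $w_k$ can be taken arbitrarily short, so (1) follows by continuity.

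**Step 1: condition (i) holds when $e$ is a positive multiple of some $a_k$ or $b_i$.**

Write $A'=A|w_k^\perp$ in the first case and $A'=A^{u_i}$ in the second. By (V2) in the first case, and by (V3), (c) and (d) in the second, there is $\kappa>0$ such that
$$
T(h_A,h_B,e)=\kappa\,v\big(A',B',\,C_2'+Z',\dots,C_{n-2}'+Z'\big)\tag{4}
$$
for all polytopes $A,B$ with $h_A,h_B\in W$. In both cases $Z'$ and $P'$ have dimension $n-1$. Hence (V1) gives
$$
T(h_A,h_B,e)>0\quad\text{if $A'$ is not a point and }\dim B'=n-1.\tag{5}
$$
In particular, $\tau=T(p,p,e)>0$.

Suppose that $T(g,p,e)=0$, and use (b) to write $g+tp=h_A$. By (4), the induction hypothesis for the pair $A',P'$ reads
$$(t\tau)^2\ge\big(T(g,g,e)+t^2\tau\big)\,\tau .$$
So $T(g,g,e)\le0$.

**Step 2: adding segments, $z$ is good.**

By Step 1, $a_1$ is good. For $k\ge2$, take $c=a_1+\dots+a_{k-1}$ and $e=a_k$. Then $T(c,p,e)>0$ by (5), because $w_1$ is not parallel to $w_k$. Also $T(c,c+e,e)\ge0$, since it is a mixed volume of convex bodies. Lemma 2, applied for $k=2,\dots,r$, shows that $z$ is good.

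**Step 3: pushing facets, $z+h_{C_1}$ is good.**

Put $h=h_{C_1}=\sum_i h(u_i)\,b_i$. The coefficients are nonnegative because $0\in C_1$. Give $W$ the norm $\|f\|=\max_i|f(u_i)|$.

Each point $y=z+th$ with $0\le t\le1$ is the support function of $Z+tC_1$, whose face in every direction $u_i$ has dimension $n-1$. By (5), $T(y,p,b_i)>0$ and $T(y,y,b_i)>0$. By continuity and compactness, there is $\delta>0$ such that
$$
T(c,p,b_i)>0\quad\text{and}\quad T(c,\tilde c,b_i)>0\qquad(1\le i\le N)\tag{6}
$$
whenever $c,\tilde c\in W$ are within $\delta$ of the same such point $y$.

Fix an integer $q>\|h\|/\delta$. For $j=0,\dots,q-1$, pass from $z+\frac jq h$ to $z+\frac{j+1}q h$ by adding the nonzero terms $e=\frac{h(u_i)}q\,b_i$ one at a time. All the partial sums are within $\delta$ of $z+\frac jq h$. So at every addition, (6) gives condition (ii), and Step 1 gives condition (i). Starting from $z$, Lemma 2 shows that every partial sum is good. The last one is $z+h$, and the Theorem is proved. ∎

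## 5. The concavity form

The inequality is also stated in [6] in the following form. Here $A[m]$ denotes $m$ copies of $A$.

**Corollary.** For $2\le m\le n$ and convex bodies $K,L,C_1,\dots,C_{n-m}$, let
$$F(t)=V\big((K+tL)[m],C_1,\dots,C_{n-m}\big).$$
Then $F^{1/m}$ is concave on $[0,\infty)$.

*Proof.* By continuity, assume that all the bodies have interior, so that $F>0$. Put $K_t=K+tL$. Multilinearity gives
$$F'=m\,V(L,K_t[m-1],C_1,\dots,C_{n-m}),$$
$$F''=m(m-1)\,V(L,L,K_t[m-2],C_1,\dots,C_{n-m}).$$
So (1) yields $FF''\le\frac{m-1}m(F')^2$, which says that $(F^{1/m})''\le0$. ∎

## Appendix: proof of Lemma 1

Let $P=\{x:\langle x,u_i\rangle\le p_i\text{ for all }i\}$, where $(p_i)$ is a small perturbation of $(h_Z(u_i))$. Choose it so that no $n+1$ of the bounding hyperplanes have a common point. This only requires $(p_i)$ to avoid finitely many proper subspaces of $\mathbb R^N$.

A relative interior point of a facet of $Z$ satisfies all the other inequalities strictly. So, for a small perturbation, every $u_i$ remains a facet normal of $P$.

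Each vertex of $P$ lies on exactly $n$ facets. Let $\mathcal I$ be the family of the corresponding index sets. The normal cones $\sigma_I=\operatorname{pos}\{u_i:i\in I\}$, for $I\in\mathcal I$, are simplicial, cover $\mathbb R^n$, and meet in common faces. Let $W$ be the space of functions that are linear on every $\sigma_I$. Then $p=h_P\in W$.

**(a)** Suppose $(u_i)_{i\in I}$ is a basis of $\mathbb R^n$, and let $x_I$ solve $\langle x_I,u_i\rangle=h_Z(u_i)$ for $i\in I$. If $x_I\notin Z$, it strictly violates a defining inequality of $Z$. This persists under a small perturbation, so $I\notin\mathcal I$. Thus, for $I\in\mathcal I$, we have $x_I\in Z$, and $\sigma_I$ lies in the normal cone of $Z$ at $x_I$.

**(b)** For $g\in W$, write $g=\langle y_I(g),\cdot\rangle$ on $\sigma_I$. The finitely many strict inequalities
$$\langle y_I(g),u_j\rangle<g(u_j)\qquad(I\in\mathcal I,\ j\notin I)$$
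are linear in $g$ and hold for $g=p$. So they hold for $g=f+tp$ when $t$ is large. By linearity on each cone, they imply $\langle y_I(g),\cdot\rangle\le g$ everywhere. Hence $g=\max_I\langle y_I(g),\cdot\rangle$, which is the support function of a polytope.

**(c)** Since the cones are simplicial and meet in common faces, arbitrary values at $u_1,\dots,u_N$ extend uniquely to an element of $W$.

**(d)** Such a vector $u$ is a positive combination of at least two generators of some $\sigma_I$. As $h_A$ is linear on $\sigma_I$, we have $A^u\subset A^{u_i}$ for each of these generators $u_i$. They are linearly independent, so $\dim A^u\le n-2$. ∎

## References

1. A. D. Alexandrov, *Zur Theorie der gemischten Volumina von konvexen Körpern II, IV*, Mat. Sbornik N.S. 2 (1937), 1205–1238; 3 (1938), 227–251.
2. N. Anari, K. Liu, S. Oveis Gharan, C. Vinzant, *Log-concave polynomials III: Mason's ultra-log-concavity conjecture for independent sets of matroids*, arXiv:1811.01600.
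3. P. Brändén, J. Leake, *Lorentzian polynomials on cones*, arXiv:2304.13203.
4. Yu. D. Burago, V. A. Zalgaller, *Geometric Inequalities*, Springer, 1988.
5. S. H. Chan, I. Pak, *Introduction to the combinatorial atlas*, arXiv:2203.01533.
6. D. Cordero-Erausquin, B. Klartag, Q. Mérigot, F. Santambrogio, *One more proof of the Alexandrov–Fenchel inequality*, C. R. Math. 357 (2019), 676–680.
7. M. Gromov, *Convex sets and Kähler manifolds*, in Advances in Differential Geometry and Topology, World Scientific, 1990, 1–38.
8. D. Ross, *Lorentzian fans*, arXiv:2304.13176.
9. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
10. Y. Shenfeld, R. van Handel, *Mixed volumes and the Bochner method*, Proc. Amer. Math. Soc. 147 (2019), 5385–5402.
11. X. Wang, *A remark on the Alexandrov–Fenchel inequality*, J. Funct. Anal. 274 (2018), 2061–2088.
12. G. Xiong, D. Zou, *The equality cases of the Aleksandrov–Fenchel inequality*, arXiv:2612.11359.
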